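# Macroscopic rogue waves in quantum lattices with correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how high rogue waves can grow when a uniform quantum state evolves on a tight-binding ring of $N$ sites with correlated on-site disorder. Earlier simulations found that correlations nearly double the peak probability. We prove that the gain is unbounded. With independent site energies, no site ever holds a probability above order $(\log N)/N$. With a correlation length $A\gg\log N$, the peak is at least of order $\min(A,N)/N$. When $A$ is comparable to $N$ or larger, a finite fraction of the particle gathers on one site, and we obtain the exact limit law of that fraction. In this regime the intensity tail is heavier than any exponential. Even at a typical time, the highest wave exceeds the all-time record of the uncorrelated ring by a diverging factor.

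## I. Introduction

Many wave systems produce isolated events that tower over their background. Ocean rogue waves are the best-known case [1], and their observation in optical fibres [2] made them a laboratory subject [3]. Two questions recur in all these settings: what builds such a wave, and how tall can it get?

Nonlinearity is not required. Linear interference produces rogue waves in microwave scattering [4], in inhomogeneous optical fields [5], and in photonic lattices [6]. Correlations in the randomness can make them taller [7]. For waves crossing a smooth random medium, the tallest events have been traced to caustics and described by ray statistics [8,9].

Quantum counterparts were found in disordered quantum walks [10,11]. The work closest to ours is that of Buarque, Dias, Almeida, Lyra and de Moura [12], who simulated a tight-binding ring whose disorder has a tunable correlation length $A$. They observed peak probabilities almost twice those of an uncorrelated ring, with the largest values at intermediate $A$. They also fitted the extremes to a Gumbel law, which they attributed to an exponential tail of the intensity. To our knowledge, neither the size of the gain nor its dependence on the system size has been derived.

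Here we treat the same model analytically. We show that the gain is at least of order $\min(A,N)/\log N$ whenever $A\gg\log N$. For $A\gtrsim N$ we compute the limiting profile of the highest amplitude reached on each site. The peak probability then stays of order one, the largest order that normalization allows. We also find the limiting intensity distribution, whose tail is not exponential.

Several of our tools are known. Rephasing by Kronecker's theorem is used in quantum state transfer [13] and for finite-gap waves [14]. Our eigenfunction estimates are a form of the discrete WKB method [15], controlled through Turán determinants [16]. Mixtures of exponential laws are familiar from speckle theory [17].

## II. Model

With $\hbar$ and the hopping set to one, the Hamiltonian on a ring of $N\ge3$ sites is

$$H=\sum_{n=1}^N\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+\sum_{n=1}^N\varepsilon_n|n\rangle\langle n| .\tag{1}$$

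Following Ref. [12], let the $Z_m$ be independent and uniform on $[-1,1]$, and set

$$X_n=\sum_{m=1}^N K_{nm}Z_m,\qquad K_{nm}=\Big(1+\frac{d_{nm}}{A}\Big)^{-2},\qquad d_{nm}=\frac N\pi\Big|\sin\frac{\pi(n-m)}N\Big|.\tag{2}$$

The sum includes $m=n$. We have given the ring circumference $N$, since another radius would only rescale $A$. The potential $\varepsilon$ is $X$ shifted and scaled to zero sample mean and unit sample variance.

The initial state is $\psi_n(0)=N^{-1/2}$. We study

$$\mathcal E_n=\sup_{t\ge0}|\psi_n(t)|,\qquad M(t)=\max_n|\psi_n(t)|^2,\qquad M_*=\sup_{t\ge0}M(t).$$

For a fixed sample, $\mathbb P_t$ denotes the limiting distribution of the amplitudes when $t$ is uniform on $[0,T]$ and $T\to\infty$. The letters $C,c$ denote positive constants independent of $N$.

We have $(1+d/A)^{-2}=\int_0^\infty se^{-s}e^{-sd/A}ds$, and $e^{-s|\mathbf r|/A}$ has a strictly positive Fourier transform in the plane. The kernel is therefore strictly positive definite. In particular, $X$ has a density on $\mathbb R^N$.

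Suppose now that $b_N=N/(\pi A)\to b\in[0,\infty)$. Then $K_{nm}=1-b_Nk_{b_N}\big((n-m)/N\big)$, where

$$k_b(x)=\frac{s(2+bs)}{(1+bs)^2},\qquad s=|\sin\pi x|.$$

This function is smooth except for a jump of $4\pi$ in its derivative at the integers, with bounds uniform for bounded $b$. The potential is the standardized version of

$$G_N(n)=-\sqrt{3/N}\sum_mZ_m\,k_{b_N}\big((n-m)/N\big).$$

Because $k_b'$ has bounded variation, the second differences of $G_N$ are at most $CN^{-3/2}$. For the same reason, the increment of $N[G_N(n+1)-G_N(n)]$ across $h$ sites has fourth moment at most $C(h/N)^2$. By Lindeberg's theorem and Kolmogorov's tightness criterion, $G_N$ converges in law, together with its rescaled first difference, to a $C^1$ Gaussian process. The limiting potential is

$$V=\frac{G}{\|G\|_2},\qquad G(x)=\sum_{q\ne0}g_q\xi_qe^{2\pi iqx},\qquad g_q=-\int_0^1k_b(x)e^{-2\pi iqx}dx,\tag{3}$$

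where the $\xi_q=\overline{\xi_{-q}}$, $q>0$, are independent standard complex Gaussians.

By Skorokhod's theorem we may place all samples and $V$ on one probability space so that, almost surely and uniformly in $n$,

$$\begin{gathered}\varepsilon_n=V(n/L)+o(1),\qquad L(\varepsilon_{n+1}-\varepsilon_n)=V'(n/L)+o(1),\\ |\varepsilon_{n+1}-2\varepsilon_n+\varepsilon_{n-1}|\le CL^{-3/2}.\end{gathered}\tag{4}$$

Here $L=N$. Later we also use Eq. (4) with $L=A$.

Call an energy $E$ *regular* if neither $E-2$ nor $E+2$ is a critical value of $V$. Regular energies form an open set of full measure, by Sard's theorem. Put

$$w(E,x)=4-[E-V(x)]^2 .$$

At a regular energy, a *well* is a component $(x_-,x_+)$ of $\{w>0\}$ other than the whole ring, and a *barrier* is a component of $\{w<0\}$. For a well, define

$$\tau=\int_{x_-}^{x_+}\frac{dy}{\sqrt{w}},\qquad r(E,x)=\frac1\tau\int_{x_-}^{x}\frac{dy}{\sqrt w},\qquad \mu_\pm=\begin{cases}|V'(x_\pm)|^{-1/2},&V(x_\pm)=E-2,\\0,&V(x_\pm)=E+2.\end{cases}$$

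Our results involve the two profiles

$$F(x)=\Big(\frac2\pi\Big)^{3/2}\int\frac{\max(\mu_-,\mu_+)}{w(E,x)^{1/4}}\,dE,\qquad \rho(x)=\int\frac{\mu_-^2+\mu_+^2}{\tau\sqrt{w(E,x)}}\,dE.\tag{5}$$

Both integrals run over the regular energies at which $x$ lies in a well, and $\mu_\pm,\tau$ refer to that well.

## III. Results

Our main result gives the height of the tallest wave on every site.

**Theorem 1.** *Let $N/(\pi A)\to b\in[0,\infty)$. Under the coupling (4), almost surely $F$ is continuous and*

$$\max_n|\mathcal E_n-F(n/N)|\to0 .$$

*In particular $M_*$ converges in distribution to $\max F^2$, and almost surely*

$$0<\frac{16}{\pi^3\max|V'|}\le\max F^2\le1 .\tag{6}$$

The next result concerns ordinary times.

**Theorem 2.** *In the same setting, the following hold almost surely.*

*(i) For every $\lambda>0$,*

$$\frac1N\sum_n\mathbb P_t\big(N|\psi_n|^2>\lambda\big)\to\int_0^1e^{-\lambda/\rho(x)}dx .\tag{7}$$

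*The right-hand side decays more slowly than any exponential in $\lambda$.*

*(ii) For every constant $\Lambda$, $\ \mathbb P_t\big(NM>\Lambda\log N\big)\to1$.*

Shorter correlation lengths still give a peak that grows at least linearly in $A$.

**Theorem 3.** *Let $\log N\ll A\ll N$. For every $\eta>0$ there is $c>0$ such that $NM_*\ge cA$ with probability at least $1-\eta$ for all large $N$.*

These statements should be compared with the uncorrelated ring.

**Theorem 4.** *Let the $\varepsilon_n$ be independent with a fixed, bounded, compactly supported density. Then $NM_*\le C\log N$ with probability at least $1-C/N$.*

Theorems 1, 3 and 4 show that the gain from correlations is at least of order $\min(A,N)/\log N$ whenever $A\gg\log N$. Theorems 2 and 4 show that, for $A\gtrsim N$, the gain also diverges when heights are compared at any fixed probability level under $\mathbb P_t$.

We need four properties of the potential (3), whose proof we leave to the end.

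**Lemma 1.** *Almost surely:*

*(a) $V'\neq0$ almost everywhere;*

*(b) for almost every $E$, the values of $\tau$ for any two distinct wells have an irrational ratio;*

*(c) for every $x$, $r(E,x)$ is irrational for almost every $E$ at which $x$ lies in a well;*

*(d) $\rho$ is unbounded.*

### Rephasing of the eigenmodes

Let $\phi_k$ be real orthonormal eigenvectors of $H$, with energies $E_k$ and overlaps $c_k=N^{-1/2}\sum_n\phi_k(n)$. We first show that, almost surely, $\sum_kq_kE_k\ne0$ for every nonzero integer vector $q$ with $\sum_kq_k=0$. This needs care because the normalization confines $\varepsilon$ to the sphere $|\varepsilon|^2=N$ in the hyperplane $\sum_n\varepsilon_n=0$.

We use the standard device of symmetrizing over permutations $\sigma$:

$$P_q(\varepsilon)=\prod_\sigma\sum_kq_{\sigma(k)}E_k .$$

This is symmetric in the eigenvalues, so it is a polynomial in $\varepsilon$. Its top-degree part is $\prod_\sigma\sum_kq_{\sigma(k)}\varepsilon_k$, a product of nonzero linear forms on the hyperplane.

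If $P_q$ vanished on a subset of the sphere of positive measure, it would vanish on the whole sphere. Its restriction to the hyperplane would then be divisible by $|\varepsilon|^2-N$, and its top-degree part by $|\varepsilon|^2$. But a positive definite quadratic form in at least two variables cannot divide a product of real linear forms. Since $X$ has a density, $P_q\ne0$ almost surely, for all $q$ at once.

By the Kronecker–Weyl theorem, the relative phases $(E_k-E_1)t$ are equidistributed. Under $\mathbb P_t$ the amplitudes are thus jointly distributed as $|\sum_kc_k\phi_k(n)e^{i\alpha_k}|$, with independent uniform phases $\alpha_k$. Moreover,

$$\mathcal E_n=\sum_k|c_k\phi_k(n)| .\tag{8}$$

Every level below $\mathcal E_n$ is exceeded during a positive fraction of the time.

### Levels of a single well

A *window* $\Delta$ is a closed interval of regular energies at which wells exist. We take it so short that each well and each barrier contains a fixed point for all $E\in\Delta$. Cutting one bond at that point in each barrier splits the ring into arcs, one per well. Let $H_W$ be the restriction of $H$ to one arc, with normalized eigenvectors $\varphi_j$.

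**Lemma 2.** *Assume Eq. (4), and let $n/L\to x$, where $x$ lies in the well for all $E\in\Delta$. The levels $E_j\in\Delta$ of $H_W$ solve $\Theta(E_j)=j\pi$ for a function with $d\Theta/dE=L\tau\,[1+o(1)]$. Uniformly in $j$,*

$$\sum_m\varphi_j(m)=\sqrt{\pi/\tau}\,\big[\mu_-+(-1)^j\mu_++o(1)\big],\tag{9}$$

$$\varphi_j(n)=\sqrt{\frac2{L\tau}}\;\frac{\sin\theta_j+o(1)}{w(E_j,x)^{1/4}},\qquad\theta_{j+1}-\theta_j=-\pi r(E_j,x)+o(1).\tag{10}$$

*Also $|\varphi_j(n)|+|\varphi_j(n+1)|\ge cL^{-1/2}$.*

*Proof.* Put $u_m=E-\varepsilon_m$. Let $y$ solve $y_{m+1}+y_{m-1}=u_my_m$, with value zero just before the arc and one on its first site. We argue along an arbitrary convergent sequence of energies in $\Delta$, which makes the estimates uniform.

*Step 1: the turning point.* Suppose first that $V(x_-)=E-2$. Let $n_0$ be the first site with $u_m\le2$, and set

$$\ell=\big(L/|V'(x_-)|\big)^{1/3},\qquad z=(n_0-m)/\ell .$$

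By Eq. (4), $\ell^2(u_m-2)\to z$ locally uniformly. Up to $n_0$ the solution is positive and increasing. For $z\geq1$ we have $u_m-2\ge c\ell^{-2}$, so there it grows by at least a factor $e^{c/\ell}$ per site.

By compactness, $y_m/y_{n_0}$ converges, together with its rescaled first difference, to a solution of $y''=zy$ that is bounded for $z>0$. Hence, for some $D>0$,

$$y_m=D[\mathrm{Ai}(z)+o(1)]\ \text{ locally uniformly in }z,\qquad |y_m|\le CDe^{-cz}\ \text{ for }z\ge0.\tag{11}$$

If $V(x_-)=E+2$, the same holds for $\pm(-1)^my_m$.

*Step 2: an adiabatic invariant.* Inside the well define

$$w_m=4-u_m^2,\qquad \delta_m=u_{m+1}-u_m,\qquad \chi_m=y_{m+1}-y_{m-1},\qquad Y_m=y_m\chi_m,$$

$$Q_m=y_m^2-y_{m+1}y_{m-1}=\tfrac14(w_my_m^2+\chi_m^2),\qquad \mathcal I_m=Q_m/\sqrt{w_m}.$$

Then $y_m^2,\,y_{m+1}^2\le4Q_m/w_m$ and $|Y_m|\le2\mathcal I_m$. The recurrence gives two exact identities:

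$$Q_{m+1}-Q_m=-\delta_my_my_{m+1},\qquad Y_{m+1}-Y_m=u_mQ_m-w_my_my_{m+1}+\delta_my_{m+1}^2 .$$

Eliminating $y_my_{m+1}$ and writing $\gamma_m=\delta_mw_m^{-3/2}$, we find, for $|\delta_m|\ll w_m$,

$$\mathcal I_{m+1}-\mathcal I_m=\gamma_m(Y_{m+1}-Y_m)+O\big(\delta_m^2w_m^{-2}\mathcal I_m\big).$$

The increment of $\mathcal I_m-\gamma_mY_m$ is therefore $(\gamma_m-\gamma_{m+1})Y_{m+1}+O(\delta_m^2w_m^{-2}\mathcal I_m)$.

Fix a large $R$ and consider $n_0+R\ell\le m\le n$. There $w_m\asymp d/L$, with $d=m-n_0$, and $|\gamma_m|\le CR^{-3/2}$. By Eq. (4), the relative increment of $\mathcal I_m-\gamma_mY_m$ is $O(d^{-3/2}+L^{1/2}d^{-5/2})$. Summing over $d\ge R\ell$ gives

$$\mathcal I_m=\mathcal I\,[1+O(R^{-3/2})+o(1)],\qquad \mathcal I:=\mathcal I_n .$$

At $z=-R$, Eq. (11) gives

$$\mathcal I_m=\frac{D^2}{2\ell\sqrt R}\big[R\,\mathrm{Ai}(-R)^2+\mathrm{Ai}'(-R)^2+o(1)\big].$$

The Airy expression in the bracket is asymptotic to $\sqrt R/\pi$. Letting $L\to\infty$ and then $R\to\infty$, we obtain

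$$D^2=2\pi\ell\,\mathcal I\,[1+o(1)].\tag{12}$$

*Step 3: two sums.* We claim that

$$\sum_{m\le n}y_m^2=2L\mathcal I\,[\tau r(E,x)+o(1)],\qquad \sum_{m\le n}y_m=\sqrt{2\pi L\mathcal I}\,[\mu_-+o(1)].\tag{13}$$

On a long block of fixed length inside the well, $y$ approaches a sinusoid whose mean square is $2\mathcal I/\sqrt w$. Near $x_-$ we have the integrable bound $y_m^2\le C\mathcal I/\sqrt{w_m}$, and the region $z\geq-R$ contributes only $O(\ell^2\mathcal I)=o(L\mathcal I)$. This proves the first formula.

For the second, suppose $V(x_-)=E-2$. By Eq. (11), the region $z\ge-R$ contributes $\ell D[\int_{-R}^\infty\mathrm{Ai}+o(1)]$. The integral tends to one as $R\to\infty$, and Eq. (12) gives $\ell D\sim\sqrt{2\pi L\mathcal I}\,\mu_-$.

In the remaining region, write

$$y_m=\frac{y_{m+1}-2y_m+y_{m-1}}{u_m-2}$$

and sum by parts. There $2-u_m\asymp w_m$ and $|y_{m+1}-y_m|\le C\sqrt{\mathcal I}\,w_m^{1/4}$. The boundary terms and the remaining sum are thus bounded by

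$$C\sqrt{\mathcal I}\,(R\ell/L)^{-3/4}\le CR^{-3/4}\sqrt{L\mathcal I},$$

which is negligible as $R\to\infty$.

If instead $V(x_-)=E+2$, then $1/(u_m-2)$ is bounded and has bounded variation over the whole range. The same summation by parts bounds the sum by $C\max|y_m|\le CL^{1/6}\sqrt{\mathcal I}$, in agreement with $\mu_-=0$.

*Step 4: quantization.* Define $\theta(E)$ by

$$(\chi_n,\sqrt{w_n}\,y_n)=2\sqrt{Q_n}\,(\cos\theta,\sin\theta).$$

Differentiating the recurrence in $E$ gives $y_n\partial_Ey_{n+1}-y_{n+1}\partial_Ey_n=\sum_{m\le n}y_m^2$. Hence

$$\partial_E\theta=-\frac{1}{2\mathcal I}\sum_{m\le n}y_m^2+O(1)=-L\,[\tau r+o(1)].$$

The solution $\tilde y$ started from the right end likewise has a phase with $\partial_E\tilde\theta=L[\tau(1-r)+o(1)]$.

Eigenvalues occur exactly when $\Theta=\tilde\theta-\theta$ equals $j\pi$ for an integer $j$. At such an energy, $y$ is a positive multiple of $(-1)^j\tilde y$. Applying Eq. (13) from both sides shows that the normalized eigenvector has $\mathcal I\sim1/(2L\tau)$. Equations (9) and (10) follow. The last bound follows from $Q_n\le2(y_n^2+y_{n+1}^2)$. ∎

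We also need to average over the phases in Eq. (10).

**Lemma 3.** *Suppose $\vartheta_{j+1}-\vartheta_j=\pi a(E_j)+o(1)$ uniformly, with $a$ continuous and irrational almost everywhere on $\Delta$. Give each point $(E_j,\ j\bmod2,\ \vartheta_j\bmod\pi)$ mass $1/L$. The resulting measures converge to $\tau\,dE/\pi$ times the uniform probability on $\mathbb Z_2\times\mathbb R/\pi\mathbb Z$.*

*Proof.* Lemma 2 gives the energy marginal. Shifting $j$ by one shows that any limit measure is invariant under $(E,p,\vartheta)\mapsto(E,p+1,\vartheta+\pi a(E))$. For almost every $E$, this translation generates a dense subgroup of the fibre. The conditional measure on the fibre is therefore uniform. ∎

### The highest wave on the ring

We now prove Theorem 1. Fix $V$ with the properties in Lemma 1, and let $n/N\to x$. Let $\mathcal D$ be a finite union of disjoint windows that avoids $V(x)\pm2$.

In each window, call a level of one well *resonant* if it lies within $N^{-2}$ of a level of another well. At such a level, the function $\Theta$ of the other well is within $O(1/N)$ of $\pi\mathbb Z$. Between consecutive levels of the first well, that function advances by $\pi$ times the ratio of the two values of $\tau$, up to $o(1)$. By Lemmas 1(b) and 3, only $o(N)$ levels are resonant.

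Near any point inside a barrier, an eigenvector of $H$ or $H_W$ with energy in or near the window satisfies

$$|\phi(m+1)|+|\phi(m-1)|\ge(2+c)|\phi(m)|$$

over a distance of order $N$. By the discrete maximum principle it is $O(e^{-cN})$ at that point, and in particular at the cuts.

Each $\varphi_j$ is thus an approximate eigenvector of $H$ with exponentially small error, so $H$ has an eigenvalue exponentially close to $E_j$. The corresponding $\phi_k$ is in turn an approximate eigenvector of the cut Hamiltonian. If $E_j$ is nonresonant, it is separated by $N^{-2}$ from the rest of the cut spectrum, and therefore

$$\phi_k=\pm\varphi_j+O(N^2e^{-cN}).$$

Let $\mathcal K$ be the set of indices $k$ matched in this way. Eigenvectors belonging to wells that do not contain $x$ are negligible at $n$. For the others we use Lemmas 1(c), 2 and 3, together with the averages

$$\langle|\sin\theta|\rangle=\frac2\pi,\qquad \frac{|\mu_-+\mu_+|+|\mu_--\mu_+|}2=\max(\mu_-,\mu_+).$$

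This gives

$$\sum_{k\in\mathcal K}|c_k\phi_k(n)|\to F_{\mathcal D}(x),\qquad N\sum_{k\in\mathcal K}c_k^2\phi_k(n)^2\to\rho_{\mathcal D}(x),\tag{14}$$

where the subscript restricts the integrals (5) to $\mathcal D$.

Summing over all wells, Eq. (9) also gives

$$\sum_{k\in\mathcal K}c_k^2\to\int_{\mathcal D}\sum_{\rm wells}(\mu_-^2+\mu_+^2)\,dE=\big|\{y:V(y)+2\in\mathcal D\}\big|.\tag{15}$$

The last step is the change of variables $E=V(y)+2$. By Lemma 1(a), the right-hand side tends to one as $\mathcal D$ exhausts the regular energies that have wells.

The remaining eigenvectors need no separate analysis. The Cauchy–Schwarz inequality and completeness give

$$\sum_{k\notin\mathcal K}|c_k\phi_k(n)|\le\Big(1-\sum_{k\in\mathcal K}c_k^2\Big)^{1/2}.$$

Equation (8) now yields $\mathcal E_n\to F(x)$ for every sequence $n/N\to x$. This implies that $F$ is continuous and that the convergence is uniform.

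For Eq. (6), the upper bound follows from $\mathcal E_n\le1$. For the lower bound, let $x_0$ be the global maximum of $V$. Unit variance forces $\max V-\min V\ge2$. For almost every $E$ with $E-2\in(V(x_0)-2,V(x_0))$, the point $x_0$ therefore lies in a well with $\mu_\pm\ge(\max|V'|)^{-1/2}$. Since $w\le4$,

$$F(x_0)\ge(2/\pi)^{3/2}\sqrt2\,(\max|V'|)^{-1/2}.$$

This completes the proof. ∎

### Statistics at typical times

To prove Theorem 2, put $v_k^{(n)}=\sqrt N\,c_k\phi_k(n)$. For $k\in\mathcal K$, Lemma 2 gives $|v_k^{(n)}|\le CN^{-1/2}$ and $Nc_k^2\le C$.

For part (i), let $\rho_N(x)=\sum_k(v_k^{(n)})^2$ with $n=\lceil xN\rceil$. Equation (14) gives $\liminf\rho_N\ge\rho$ pointwise. Both functions have integral one, the second by Eq. (15). Hence $\rho_N\to\rho$ in $L^1$, and any subsequence has a further subsequence that converges almost everywhere.

At a point of convergence with $\rho(x)<\infty$, Lindeberg's theorem shows that $\sum_{k\in\mathcal K}v_k^{(n)}e^{i\alpha_k}$ tends to a circular complex Gaussian of variance $\rho_{\mathcal D}(x)$. The other terms have limiting variance $\rho(x)-\rho_{\mathcal D}(x)$, which can be made arbitrarily small. The intensity thus becomes exponential with mean $\rho(x)$, and integration over $x$ gives Eq. (7).

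Now fix any $\kappa>0$. By Lemma 1(d) and continuity, we can choose $\mathcal D$ and a closed arc $J$ such that $\rho_{\mathcal D}>\kappa$ on $J$ and $J$ contains no turning point of an energy in $\mathcal D$. The integral in Eq. (7) is then at least $|J|e^{-\lambda/\kappa}$. Since $\kappa$ is arbitrary, part (i) follows.

For part (ii), consider the sites with $n/N\in J$, and define

$$S_n=\sum_{k\in\mathcal K}v_k^{(n)}e^{i\alpha_k},\qquad\Gamma_{nn'}=\sum_{k\in\mathcal K}v_k^{(n)}v_k^{(n')}.$$

For large $N$ we have $\Gamma_{nn}\geq\kappa$ and $\|\Gamma\|\le\max_{k\in\mathcal K}Nc_k^2\le C$. Each row of $\Gamma$ therefore has a bounded number of entries above $\kappa/2$. We can thus select $cN$ sites whose vectors $(v_k^{(n)})_{k\in\mathcal K}$ are at mutual distance at least $\sqrt\kappa$.

We apply Talagrand's minoration, in the form of Theorem 2.7 of Ref. [18]. If $p$ real vectors have mutual Euclidean distances at least $a$ and entries bounded by $h$, then for independent random signs $s_k$,

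$$\mathbb E\max_{i\le p}\sum_ks_kv_k^{(i)}\ge c_1\min\big(a\sqrt{\log p},\ a^2/h\big),$$

with $c_1>0$ absolute. Write $\cos\alpha_k=s_k|\cos\alpha_k|$ and average over the moduli by Jensen's inequality. We obtain

$$\mathbb E\max_n|S_n|\ge c_0\sqrt{\kappa\log N}$$

for large $N$, with $c_0>0$ absolute.

Condition on the phases with $k\notin\mathcal K$, which add fixed numbers $\zeta_n$ to $S_n$. Since $S$ and $-S$ have the same law, $\mathbb E\max_n|S_n+\zeta_n|\ge\mathbb E\max_n|S_n|$. The Poincaré inequality on the torus of phases bounds the variance of this maximum by $\max_n\Gamma_{nn}\le C$. Chebyshev's inequality then gives

$$\mathbb P_t\big(NM>\tfrac14c_0^2\,\kappa\log N\big)\to1.$$

Since $\kappa$ is arbitrary, part (ii) follows. ∎

### Shorter correlation lengths

For Theorem 3 we take $L=A$. The derivative of the kernel in Eq. (2) has total variation $O(1/A)$. The sample mean of $X$ has variance $O(A^2/N)=o(A)$. The sample second moment has expectation $\sim2A/9$ and variance at most $C\,\mathrm{tr}K^4/N^2=O(A^3/N)=o(A^2)$.

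The argument of Sec. II therefore gives Eq. (4) on compact sets of $n/A$, with

$$V(x)=\sqrt{3/2}\int_{\mathbb R}(1+|x-y|)^{-2}\,dB(y),$$

where $B$ is a two-sided Brownian motion. This process is stationary and ergodic, so almost surely it has a local maximum with lower values on both sides. A regular level slightly below that maximum provides a well with $\mu_\pm>0$. Choose a window for this well and cut a bond on each side. Lemma 2 is local, so it applies.

We need not exclude resonances here. Let $P_j$ be the spectral projector of $H$ onto $[E_j-A^{-2},E_j+A^{-2}]$. These intervals are disjoint, and $\|P_j\varphi_j-\varphi_j\|=O(e^{-cA})$.

Any $\phi_k$ in the range of $P_j$ is exponentially small at the cuts. Its restriction to the arc is therefore $\langle\varphi_j|\phi_k\rangle\varphi_j+O(e^{-cA})$. Writing $|\mathbf 1\rangle=\sum_m|m\rangle$, we get, for $n$ inside the well,

$$\langle n|P_j|\mathbf 1\rangle=\varphi_j(n)\sum_m\varphi_j(m)+O(Ne^{-cA}).$$

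The error is negligible because $A\gg\log N$.

By Eq. (8), $\sqrt N\,\mathcal E_n\ge\sum_j|\langle n|P_j|\mathbf 1\rangle|$. The window contains at least $cA$ levels with even $j$, and for each of them the sum (9) is at least $c$. The last bound of Lemma 2 then gives

$$\sqrt N(\mathcal E_n+\mathcal E_{n+1})\ge c\sqrt A .$$

Thus $\liminf NM_*/A>0$ almost surely under the coupling, which proves Theorem 3. ∎

### Comparison with uncorrelated disorder

For Theorem 4 we use a result of Minami [19], as stated in Theorem 4.1 of Ref. [20]. For independent site energies with a bounded, compactly supported density, there are $s\in(0,1)$ and $C,c>0$ such that the Green function of any open chain satisfies

$$\mathbb E|\mathcal G(n,m;E)|^s\le Ce^{-c|n-m|}$$

at all real $E$. We transfer this bound to the ring by the method of Ref. [21].

Remove the site $m$, and let $\mathcal G$ refer to the remaining chain. Almost surely, whenever $\phi_k(m)\ne0$ and $n\neq m$,

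$$\phi_k(n)=-\phi_k(m)f(E_k),\qquad f(E)=\mathcal G(n,m+1;E)+\mathcal G(n,m-1;E).$$

The function $f$ does not depend on $\varepsilon_m$. Also $\partial E_k/\partial\varepsilon_m=\phi_k(m)^2$, and by interlacing the levels sweep out non-overlapping intervals as $\varepsilon_m$ varies. Averaging over $\varepsilon_m$ first, we obtain

$$\mathbb E\sum_k|\phi_k(m)|^{2-s}|\phi_k(n)|^s\le C\int\mathbb E|f(E)|^s\,dE\le Ce^{-c\,\mathrm{dist}(n,m)},$$

where the integral runs over a fixed bounded interval containing the spectrum.

Apply the same bound with $n$ and $m$ exchanged and use the Cauchy–Schwarz inequality. The quantity $\mathcal Q_{nm}=\sum_k|\phi_k(n)\phi_k(m)|$ then has expectation at most $Ce^{-c\,\mathrm{dist}(n,m)}$.

Now $\sqrt N\psi_n(t)=\sum_m\langle n|e^{-iHt}|m\rangle$. By unitarity, the sites within distance $R$ of $n$ contribute at most $\sqrt{2R+1}$. Hence, at all times,

$$\sqrt N|\psi_n(t)|\le\sqrt{2R+1}+\sum_{\mathrm{dist}(n,m)>R}\mathcal Q_{nm}.$$

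Take $R=\lceil(2/c)\log N\rceil$. The last term, summed over $n$, has expectation at most $C/N$, and Markov's inequality proves Theorem 4. ∎

### Properties of the potential

It remains to prove Lemma 1.

All the coefficients $g_q$ in Eq. (3) are positive. For $b>0$ this follows from strict positive definiteness, and for $b=0$ one has $g_q=4/[\pi(4q^2-1)]$. The jump of $k_b'$ gives

$$g_q=\frac{1+O(1/|q|)}{\pi q^2}.$$

By Kakutani's theorem, the law of $G$ is equivalent to the law with $g_q=1/(\pi q^2)$. Under the latter, $G'$ is $4\pi$ times a Brownian bridge with its mean removed. Since each $G'(x)$ is a nondegenerate Gaussian, Fubini's theorem gives (a).

For (b) and (c), we vary $V$ while preserving its normalization. Let $J_1,J_2$ be disjoint closed arcs with rational ends. Let $\beta_1,\beta_2$ be smooth functions of zero mean and unit $L^2$ norm supported in them, and decompose orthogonally

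$$V=V_\perp+s_1\beta_1+s_2\beta_2 .$$

Both functions lie in the Cameron–Martin space of $G$. Conditionally on the component of $G$ orthogonal to them and on $\|G\|_2$, the point $(s_1,s_2)$ therefore has a density on a circle. In particular $s_1$ has no atoms.

Moving on this circle changes $V$ only on $J_1\cup J_2$. As long as $w>0$ on $J_1$, the integral $\int_{J_1}w^{-1/2}$ is strictly convex in $s_1$, because $(4-u^2)^{-1/2}$ is strictly convex in $u$. It thus takes any prescribed value with conditional probability zero.

For (b), fix $E$ and a rational number. Suppose that two wells have this ratio of their values of $\tau$. We can choose $J_1$ inside the first well and $J_2$ outside the closures of both. On the circle, the second value of $\tau$ is constant, so the assumed ratio prescribes $\int_{J_1}w^{-1/2}$. This has probability zero. A countable union over the arcs, the rational number and a rational point labelling the second well, followed by Fubini's theorem in $E$, proves (b).

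For (c), fix a rational $r_0\in(0,1)$ and two energies with $0<|E-E'|<4$. Each well has a unique point at which $r=r_0$. Consider the event that this point is the same for a well $W$ at $E$ and a well $W'$ at $E'$, whose closures do not cover the ring.

The two wells have different endpoints. After exchanging them if necessary, we can choose $J_1\subset W\setminus\overline{W'}$ and $J_2$ outside both closures. The common point $x$ is determined by $W'$, so it does not move on the circle. Since $J_1$ lies on one side of $x$, the equation $r(E,x)=r_0$ again prescribes $\int_{J_1}w^{-1/2}$. The event therefore has probability zero.

By Fubini's theorem, almost surely this event fails for almost every pair $(E,E')$. If (c) failed at some $x$, then $r(E,x)$ would equal a single rational on a subset of positive measure of a short window. Pairs from that subset would give a contradiction.

For (d), note that on any arc of length $1/2$ the law of $G'$ is absolutely continuous with respect to a multiple of Brownian motion with a Gaussian starting point. At the first zero of such a motion, the rescaled paths are almost surely dense among the continuous functions on $[0,3]$ that vanish at the origin, as the scale tends to zero. This follows from the strong Markov property, full support, and Blumenthal's zero–one law.

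Since $G'$ has zero mean, it has a zero in the interior of one of four fixed overlapping arcs. Choose a target function equal to $-2(z-2)$ on $[1,3]$ and integrate. We obtain points $x_j$ and scales $h_j,\lambda_j\to0$ such that

$$\lambda_j^{-1}\big[V(x_j+h_jz)-V(x_j)\big]\to-z^2\quad\text{in }C^1[-1,1].$$

Take $E=2+V(x_j)-\lambda_je$ with $e\in[\eta,1/2]$. Uniformly in $e$,

$$\tau\sim\frac{\pi h_j}{2\sqrt{\lambda_j}},\qquad\mu_\pm^2\sim\frac{h_j}{2\lambda_j\sqrt e},\qquad w(E,x_j)\sim4\lambda_je .$$

Equation (5) then gives

$$\liminf_j\rho(x_j)\ge\int_\eta^{1/2}\frac{de}{\pi e}=\frac1\pi\log\frac1{2\eta}.$$

Letting $\eta\to0$ proves (d). ∎

## IV. Concluding remarks

The enhancement found in Ref. [12] grows without bound with the size of the system. In the correlated ring, a number of eigenmodes of order $\min(A,N)$ overlap both the initial state and a given site. Their frequency differences are incommensurate, so their contributions eventually align. Independent disorder lets a site draw amplitude from at most a logarithmic number of neighbours.

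Two conclusions differ from the picture suggested by the simulations. First, Theorem 1 includes $A/N\to\infty$, so for the potential as defined in Eq. (2) the enhancement is not confined to intermediate correlation lengths. Second, for $A\gtrsim N$ the limiting intensity tail is heavier than exponential, because the mean intensity is unbounded near maxima of the potential. The exponential tail used to explain the Gumbel fit therefore does not survive in large rings.

Our statements are asymptotic in $N$ and refer to unlimited observation times. They give no bound on the waiting time for a wave of given height, and for $\log N\ll A\ll N$ they give only a lower bound on the peak. Determining how the record approaches $\max F^2$ over a finite observation time remains open.

## References

[1] C. Kharif, E. Pelinovsky, and A. Slunyaev, *Rogue Waves in the Ocean* (Springer, 2009).

[2] D. R. Solli, C. Ropers, P. Koonath, and B. Jalali, Nature **450**, 1054 (2007).

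[3] J. M. Dudley, G. Genty, A. Mussot, A. Chabchoub, and F. Dias, Nat. Rev. Phys. **1**, 675 (2019).

[4] R. Höhmann, U. Kuhl, H.-J. Stöckmann, L. Kaplan, and E. J. Heller, Phys. Rev. Lett. **104**, 093901 (2010).

[5] F. T. Arecchi, U. Bortolozzo, A. Montina, and S. Residori, Phys. Rev. Lett. **106**, 153901 (2011).

[6] D. Rivas, A. Szameit, and R. A. Vicencio, Sci. Rep. **10**, 13064 (2020).

[7] C. Bonatto *et al.*, Phys. Rev. E **102**, 052219 (2020).

[8] L. Kaplan, Phys. Rev. Lett. **89**, 184103 (2002).

[9] J. J. Metzger, R. Fleischmann, and T. Geisel, Phys. Rev. Lett. **112**, 203903 (2014).

[10] A. R. C. Buarque, W. S. Dias, F. A. B. F. de Moura, M. L. Lyra, and G. M. A. Almeida, Phys. Rev. A **106**, 012414 (2022).

[11] A. R. C. Buarque and E. P. Raposo, arXiv:2309.09606.

[12] A. R. C. Buarque, W. S. Dias, G. M. A. Almeida, M. L. Lyra, and F. A. B. F. de Moura, Phys. Rev. A **107**, 012425 (2023); arXiv:2208.00538.

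[13] C. Godsil, S. Kirkland, S. Severini, and J. Smith, Phys. Rev. Lett. **109**, 050502 (2012).

[14] M. Bertola and A. Tovbis, arXiv:1601.00875.

[15] P. A. Braun, Rev. Mod. Phys. **65**, 115 (1993).

[16] A. Máté and P. Nevai, in *Approximation Theory IV* (Academic Press, 1983).

[17] E. Jakeman and P. N. Pusey, Phys. Rev. Lett. **40**, 546 (1978).

[18] W. Bednorz and R. Latała, Ann. of Math. **180**, 1167 (2014); arXiv:1305.4292.

[19] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[20] E. Hamza, R. Sims, and G. Stolz, arXiv:0907.4771.

[21] M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).
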